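\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\un}{\mathbf 1}
\newcommand{\bd}{\mathbf d}
\newcommand{\bm}{\mathbf m}
\newcommand{\e}{\epsilon}

\begin{document}

\title{A cycle-valued KdV equation for the Theta class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10; 14N35; 37K10}

\begin{abstract}
We prove that the KdV hierarchy for the intersection numbers of Norbury's
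classes $\Theta_{g,n}$ comes from an identity between cohomology classes. The
identity writes $\Theta_{g,n+2}$ as a sum over star-shaped graphs, with Theta
classes at the outer vertices and a universal tautological class at the centre.
We also prove that any cohomological field theory with unit, coupled to
$\Theta_{g,n}$, gives a tau function of its own Dubrovin--Zhang hierarchy, and
we determine the initial condition. Semisimplicity is not needed, so this
applies to the Gromov--Witten theory of every smooth projective variety.
Finally, we show how Virasoro constraints pass to the coupled theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\M_{g,n}$ for the moduli space of stable curves and
$RH^d(\M_{g,n})\subset H^{2d}(\M_{g,n},\Q)$ for its tautological classes of
degree $d$. We use the usual classes $\psi_i$ and the Arbarello--Cornalba
classes $\kappa_m$, and $\pi$ denotes a map forgetting one point. Norbury
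\cite{Nor} constructed $S_n$-invariant classes $\Theta_{g,n}$ such that
\begin{enumerate}
\item[(i)] $\Theta_{g,n}\in H^{4g-4+2n}(\M_{g,n},\Q)$, so that
$\Theta_{0,n}=0$;
\item[(ii)] the pull-back of $\Theta_{g,n}$ by a gluing map is the product of
the Theta classes of the factors;
\item[(iii)] $\Theta_{g,n+1}=\psi_{n+1}\,\pi^*\Theta_{g,n}$;
\item[(iv)] $\Theta_{1,1}=3\psi_1$.
\end{enumerate}
He conjectured that the integrals of $\Theta_{g,n}$ against $\psi$ classes
assemble into the Br\'ezin--Gross--Witten tau function of the KdV hierarchy.
Chidambaram, Garcia-Failde and Giacchetto \cite{CGG} proved this.

Norbury also multiplied $\Theta_{g,n}$ by an arbitrary cohomological field
theory (CohFT) $\Omega$, obtaining for example a new version of the
Gromov--Witten invariants of a variety. When $\Omega$ is semisimple, the
resulting partition function is a Givental transform of copies of the
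Br\'ezin--Gross--Witten tau function \cite{Nor,CN}. For general $\Omega$ this
method is unavailable, and the numerical KdV equations do not suffice, since
$\Omega$ need not be tautological. In this paper we lift those equations to
cohomology.

Label the points of $\M_{g,n+2}$ by $a,b,1,\dots,n$. A \emph{star} $\Gamma$ of
type $(g,n)$ consists of integers $h,k\ge0$ with $2h+k>0$ and an ordered list of
pairs $(g_1,I_1),\dots,(g_k,I_k)$, with $g_i\geq0$, such that
\[
h+\sum_i g_i=g,\qquad \bigsqcup_i I_i=\{1,\dots,n\},\qquad
\chi_i:=2g_i-1+|I_i|>0 .
\]
It determines a gluing map
\[
\phi_\Gamma:\M_{h,k+2}\times\prod_{i=1}^k\M_{g_i,|I_i|+1}\longrightarrow
\M_{g,n+2},
\]
where the first factor, called the \emph{centre}, carries both $a$ and $b$. For
$\bd\in\N^k$ put $|\bd|=\sum d_i$.

\begin{theorem}\label{main}
There are classes $P_{h,\bd}\in RH^{2h}(\M_{h,k+2})$, for $\bd\in\N^k$ with
$|\bd|=2h$, such that whenever $2g+n>0$,
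\begin{equation}\label{star}
\Theta_{g,n+2}=\sum_{\Gamma}\frac1{k!}\sum_{|\bd|=2h}
\prod_{i=1}^k\frac{(\chi_i+d_i)!}{(\chi_i-1)!}\;
(\phi_\Gamma)_*\Big(P_{h,\bd}\otimes\bigotimes_{i=1}^k\Theta_{g_i,|I_i|+1}\Big)
\end{equation}
in $H^*(\M_{g,n+2},\Q)$. The first sum is over stars of type $(g,n)$.
\end{theorem}

The classes $P_{h,\bd}$ are given by the explicit recursion \eqref{rec}, which
involves only trees and $\psi$ classes and does not mention $\Theta$.
Multiplying \eqref{star} by $\psi_a^p\psi_b^q$ and integrating expresses each
two-point function as a differential polynomial in the KdV field. No
non-separating node occurs in \eqref{star}. In particular $\Theta_{g,n}$
vanishes, for $n\ge2$, on the open set of curves without a separating node
(Corollary~\ref{support}).

Now let $\Omega$ be a CohFT with state space $H$, metric $\eta$ and flat unit
$\un$. For $t(z)=\sum t_mz^m$ with $t_m\in H$, put
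\begin{equation}\label{Z}
Z^\Theta_\Omega=\exp\sum_{g\ge0,\,n\ge1}\frac{\hbar^{g-1}}{n!}
\int_{\M_{g,n}}\Theta_{g,n}\,\Omega_{g,n}\big(t(\psi_1),\dots,t(\psi_n)\big),
\end{equation}
where the sum is over stable pairs $(g,n)$. Let $Z_\Omega$ be the same series
without the factor $\Theta_{g,n}$. The Dubrovin--Zhang hierarchy of $\Omega$
\cite{DZ} is an integrable hierarchy which has $Z_\Omega$ as a tau function. We
write $\cP_{p,q}$ for its two-point functions; see \eqref{P} and
Definition~\ref{tau}.

\begin{theorem}\label{cohft}
For every CohFT $\Omega$ with flat unit, $Z^\Theta_\Omega$ is a tau function of
the Dubrovin--Zhang hierarchy of $\Omega$. Its initial condition is found as
follows. The equation
\begin{equation}\label{init}
w+\sum_{q\ge1}\frac{(2q+1)!!}{(-\e)^{q}}\,\cP_{0,q}(\un;w)=\e x\un
\end{equation}
has a unique solution $w\in H[\e^{\pm1}][[x,\hbar]]$ vanishing at $x=\hbar=0$.
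This solution contains no negative power of $\e$, and its value at $\e=0$ is the
initial condition.
\end{theorem}

Thus Norbury's conjecture extends from a point to an arbitrary target, and the
hierarchy of $\Omega$ computes every invariant in \eqref{Z}.

The third result concerns Virasoro constraints. For $u=\sum u_mz^m$, let
$\partial_u$ be the derivative in the direction $t\mapsto t+u$. Let
\[
X=z^2\partial_z+zM+U,\qquad M,U\in\operatorname{End}H .
\]
Let $\varphi$ be a polynomial with $\varphi(U)=0$, and put
$\ell=z^{-1}\varphi(X)$. The operator $\ell$ preserves $H[z]$.

\begin{theorem}\label{vir}
Let $\Delta$ be a finite linear combination of second derivatives in $t$, with
constant coefficients. If $Z_\Omega$ is an eigenvector of
$\partial_{\ell(t-z\un)}+\hbar\Delta$, then $Z^\Theta_\Omega$ is an eigenvector
of $\partial_{\ell(t-\un)}+\hbar\Delta$. Here an eigenvalue is any series
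independent of $t$.
\end{theorem}

\begin{remark}
The proofs are short because they rest on two substantial theorems. The first is
the formula for $\Theta_{g,n}$ in $\kappa$ classes, conjectured by Kazarian and
Norbury \cite{KN} and proven in \cite{CGG}. The second is the family of
tautological relations conjectured by Buryak and Shadrin \cite{BS} and proven by
Blot, Lewa\'nski, Sauvaget and Shadrin \cite{BLS,BSS}. We therefore do not give
a new proof of Norbury's conjecture. The idea of reaching the
Br\'ezin--Gross--Witten tau function as a limit of translates of the
Kontsevich--Witten tau function is taken from \cite{KN}.

For semisimple $\Omega$, the tau function property can also be approached by
combining \cite{Nor,CGG} with the action of the Givental group on hierarchies
\cite{BPS}. Integrability of particular coupled theories was studied for
$\mathbb P^1$ in \cite{NorP1} and for triple Hodge classes in \cite{Ale,YZ}.
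Other ways of producing solutions of the Dubrovin--Zhang hierarchy from
tautological classes are studied in \cite{BLS2}. What is new here is the identity
\eqref{star} in cohomology, and the removal of semisimplicity.
\end{remark}

We have not been able to prove the analogue for $\Theta_{g,n}$ of Teleman's
classification \cite{Tel}, which would be the strongest statement in this
direction. We leave it as a conjecture, and nothing below depends on it.

\begin{conjecture}
Any $S_n$-invariant classes satisfying {\rm(ii)--(iv)}, of possibly mixed degree,
have the same pairings with tautological classes as
$\Theta_{g,n}\exp\big(\sum_j c_j\operatorname{ch}_{2j-1}\mathbb E\big)$ for
some constants $c_j$. Here $\mathbb E$ is the Hodge bundle.
\end{conjecture}

The classes $P_{h,\bd}$ are constructed in Section~\ref{sec:constr}.
Theorems~\ref{main}, \ref{cohft} and \ref{vir} are proven in
Sections~\ref{sec:star}, \ref{sec:cohft} and \ref{sec:vir} respectively.
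Appendix~\ref{sec:calc} works out the formulae in low genus.

\section{Construction}\label{sec:constr}

An \emph{extended star} is defined like a star, except that $\chi_i=0$ is
allowed. In that case $g_i=0$ and $I_i=\{j\}$. The corresponding factor
$\M_{0,2}$ is taken to be a point, and $\phi_\Gamma$ gives the label $j$ to the
$i$th point of the centre. Every extended star of type $(g,n)$ satisfies
\begin{equation}\label{euler}
2g+n=2h+k+\sum_i\chi_i .
\end{equation}
For a finite set $I$, a vector $\bm\in\N^I$ and $d\ge0$, put
\[
W^d_{g,\bm}=\rho_*\prod_{j\in I}\psi_j^{m_j},\qquad
\rho:\M_{g,|I|+d+2}\to\M_{g,|I|+1},
\]
where $\rho$ forgets $d+1$ points which are not in $I$. If $2g-1+|I|>0$, this is
a tautological class of degree $|\bm|-d-1$. If $g=0$ and $I=\{j\}$, it is the
number $\int_{\M_{0,d+3}}\psi_j^{m_j}=\delta_{d,m_j}$.

\begin{definition}
Define $Q_{g,\bm}\in RH^{|\bm|}(\M_{g,n+2})$, for $\bm\in\N^n$ and $2g+n>0$, by
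\begin{equation}\label{rec}
Q_{g,\bm}=\prod_{j=1}^n\psi_j^{m_j}-\sum_\Gamma\frac1{k!}\sum_{\bd\in\N^k}
(\phi_\Gamma)_*\Big(Q_{h,\bd}\otimes
\bigotimes_{i=1}^kW^{d_i}_{g_i,\bm|_{I_i}}\Big),
\end{equation}
where $\Gamma$ runs over the extended stars of type $(g,n)$ with some
$\chi_i>0$. Put $P_{h,\bd}=Q_{h,\bd}$ when $|\bd|=2h$.
\end{definition}

By \eqref{euler} this is a recursion on $2g+n$. The sums are finite for degree
reasons. By induction, the classes $Q_{g,\bm}$ are equivariant under
permutations of $1,\dots,n$. Hence $Q_{g,\bm}$ is exactly what the $n!$ omitted
extended stars would contribute to the sum. In other words, \eqref{rec} says that
$\prod\psi_j^{m_j}$ equals the sum over \emph{all} extended stars.

It is convenient to handle such sums through generating series. Let $\Lambda$ be
a commutative $\Q$-algebra.

\begin{definition}
A \emph{tautological algebra} is a free $\Lambda$-module $H$ of finite rank with
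a vector $\un$ and multilinear operations
\[
(v_1,\dots,v_n)\mapsto\gamma[v_1,\dots,v_n]\in H
\]
depending linearly on $\gamma\in RH^*(\M_{g,n+1})$. The points are labelled
$0,1,\dots,n$, and $0$ is called the output. We require:
\begin{enumerate}
\item[(a)] permuting the points $1,\dots,n$ permutes the inputs;
\item[(b)] if $\phi$ glues the output of $\gamma'$ to an input of $\gamma$, then
$\phi_*(\gamma\otimes\gamma')$ acts by substituting $\gamma'[\cdots]$ into that
input of $\gamma[\cdots]$;
\item[(c)] $\gamma[v_1,\dots,v_n,\un]=(\pi_*\gamma)[v_1,\dots,v_n]$ when
$2g-1+n>0$, and the fundamental class of $\M_{0,3}$ sends $(v,\un)$ to $v$.
\end{enumerate}
\end{definition}

\begin{example}\label{free}
Fix a finite set $S$ and an integer $G$. Regard $\M_{0,1}$ and $\M_{0,2}$ as
points, and put
\[
H=\bigoplus_{g\le G}\ \bigoplus_{I\subset S}RH^*(\M_{g,I\sqcup\{0\}}).
\]
Let $\un$ and $e_j$ be the fundamental classes in the summands $(0,\emptyset)$
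and $(0,\{j\})$. For disjoint sets $I_i$, gluing and stabilising defines maps
\[
\M_{g,n+1}\times\prod_{i=1}^n\M_{g_i,I_i\sqcup\{0\}}\to
\M_{g+\sum g_i,\,\bigsqcup I_i\sqcup\{0\}} .
\]
Here gluing $\M_{0,1}$ to a point forgets it, and gluing $\M_{0,2}$ relabels it.
Define $\gamma[v_1,\dots,v_n]$ to be the push-forward of
$\gamma\otimes v_1\otimes\dots\otimes v_n$. Set it to zero if the sets $I_i$
overlap or the total genus exceeds $G$. These maps are associative and
push-forward along them preserves tautological classes, so (a)--(c) hold. If
$g\le G$ and $\{1,\dots,n\}\subset S$, then $\gamma[e_1,\dots,e_n]=\gamma$. Thus
an identity that holds in every tautological algebra is an identity between
cohomology classes.
\end{example}

For a family $A=\{A_{g,n}\}$ of $S_n$-invariant tautological classes, define
$H$-valued series
\[
\F^A_p=\sum_{2g-1+n>0}\frac{\hbar^g}{n!}\sum_{\bm\in\N^n}
\Big(A_{g,n+1}\,\psi_0^p\prod_{j=1}^n\psi_j^{m_j}\Big)[t_{m_1},\dots,t_{m_n}],
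\qquad w^A=\partial_x\F^A_0 ,
\]
where $\partial_x=\partial_{\un}$. We write $\F^1_p$ and $w^1$ when
$A_{g,n}=1$. Introduce $H$-valued variables $w_0,w_1,\dots$ and give $w_d$
weight $d$.

\begin{theorem}[\cite{BS,BLS,BSS}]\label{poly}
For $p,q\ge0$ and $v\in H$ there is an $H$-valued series
$\sum_h\hbar^hR_h(w_0,w_1,\dots)$ such that
\[
\partial_{vz^q}\F^1_p=\sum_h\hbar^hR_h(w^1,\partial_xw^1,\partial_x^2w^1,\dots).
\]
Each $R_h$ is a homogeneous polynomial of weight $2h$ in $w_1,w_2,\dots$, whose
coefficients are power series in $w_0$.
\end{theorem}

This is the polynomiality of the Dubrovin--Zhang hierarchy. In
\cite[Section 4]{BS} it is deduced from the case $m=2$ of
\cite[Conjecture 1]{BS}, a family of relations in $RH^*(\M_{g,n+2})$ indexed by
trees. These relations are proven in \cite{BLS,BSS}. The deduction in \cite{BS}
is phrased for F-CohFTs. It consists of evaluating the relations by the rules
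(a)--(c), so it applies to any tautological algebra.

On $\M_{h,k+2}$ we take $a$ as the output and $b$ as the first input. For a
series $w$ depending on $x$, put
\begin{equation}\label{P}
\cP_{p,q}(v;w)=\sum_{h\ge0,\,k\ge1}\frac{\hbar^h}{k!}\sum_{|\bd|=2h}
\big(\psi_a^p\psi_b^qP_{h,\bd}\big)
[v,\partial_x^{d_1}w,\dots,\partial_x^{d_k}w].
\end{equation}

\begin{proposition}\label{univ}
In every tautological algebra, $\partial_{vz^q}\F^1_p=\cP_{p,q}(v;w^1)$.
\end{proposition}

\begin{proof}
Put $\tilde w_d=\partial_x^dw^1-\delta_{d,1}\un$. Applying (c) to the $d+1$
inputs $\un$ in $\partial_x^{d+1}\F_0^1$ gives
\[
\tilde w_d=t_d+\sum_{2g-1+n>0}\frac{\hbar^g}{n!}\sum_{\bm}
W^d_{g,\bm}[t_{m_1},\dots,t_{m_n}].
\]
Indeed, the term $(g,n)=(0,0)$ is $\delta_{d,1}\un$ and the term $(0,1)$ is
$t_d$.

Multiply \eqref{rec} by $\psi_a^p\psi_b^q$. These classes pull back to the
centre of each extended star. Summing over $g,n,\bm$ and using (b), we get
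\begin{equation}\label{Qseries}
\partial_{vz^q}\F^1_p=\sum_{2h+k>0}\frac{\hbar^h}{k!}\sum_{\bd\in\N^k}
\big(\psi_a^p\psi_b^qQ_{h,\bd}\big)[v,\tilde w_{d_1},\dots,\tilde w_{d_k}].
\end{equation}
Give $\hbar$ order $2$ and each $t_d$ order $1$. Then $\tilde w_d=t_d$ modulo
terms of higher order, so a series has at most one expansion in $\hbar$ and the
$\tilde w_d$. By Theorem~\ref{poly}, the coefficient of $\hbar^h$ in the
expansion \eqref{Qseries} is therefore
$R_h(\tilde w_0,\un+\tilde w_1,\tilde w_2,\dots)$. Its part of weight $2h$ is
$R_h(\tilde w_0,\tilde w_1,\tilde w_2,\dots)$. Hence $R_h$ is given by the terms
of \eqref{Qseries} with $|\bd|=2h$, which is the assertion.
\end{proof}

\section{The cycle-valued equation}\label{sec:star}

Define rational numbers $s_j$ by
\[
\exp\Big(-\sum_{j\ge1}s_ju^j\Big)=\sum_{j\ge0}(-1)^j(2j+1)!!\,u^j,
\]
and put
\[
K^\e_{g,n}=\e^{2g-2+n}\exp\Big(\sum_{j\ge1}s_j\e^{-j}\kappa_j\Big),\qquad
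f(z)=\sum_{j\ge0}(-1)^j(2j+1)!!\,(z/\e)^{j+1}.
\]
We use the following theorem, which was conjectured in \cite{KN}.

\begin{theorem}[\cite{CGG}]\label{KN}
Let $n\ge1$. In $H^*(\M_{g,n},\Q)$, the degree $d$ part of
$\exp(\sum s_j\kappa_j)$ vanishes for $d>2g-2+n$ and equals $\Theta_{g,n}$ for
$d=2g-2+n$. Equivalently, $K^\e_{g,n}$ is a polynomial in $\e$ with constant term
$\Theta_{g,n}$.
\end{theorem}

In particular $\Theta_{g,n}$ is tautological. Write $\F^\e_p$ and $w^\e$ for the
series attached to $A=K^\e$. Let $\sigma$ be the substitution
\[
\hbar\mapsto\e^2\hbar,\qquad t(z)\mapsto\e\,t(z)+T(z)\un,\qquad
T(z)=z-\e f(z)=O(z^2).
\]

We first check that $\sigma$ can be applied to Proposition~\ref{univ} term by
term. Give $\hbar$ degree $3$ and $t_m$ degree $1-m$. For dimension reasons,
every monomial of $\F^1_p$ has degree at least $2$. So the monomials of
$\partial_x^dw^1$ have degree at least $1-d$, and those in the term $(h,k)$ of
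$\cP_{p,q}(v;w^1)$ have degree at least $h+k$. Apart from rescaling, $\sigma$
replaces some factors $t_m$ with $m\ge2$ by constants, and each replacement
strictly raises the degree. Hence a given monomial receives contributions from
only finitely many monomials and finitely many pairs $(h,k)$.

\begin{lemma}\label{shift}
$\F^\e_p=\e^{-1}\sigma(\F^1_p)$.
\end{lemma}

\begin{proof}
Expand $\sigma(\F^1_p)$ according to the number $n$ of inputs $\e t$ and the
number $r$ of inputs $T\un$. If $g=0$ and $n\le1$, the class has degree at least
$2r$ on a space of dimension $n+r-2$, so it vanishes. Otherwise (c) allows us to
push forward along the map $\rho$ forgetting the $r$ points.

The classes $\psi_0,\dots,\psi_n$ agree with their pull-backs under $\rho$ after
multiplication by $\prod_i\psi_{n+i}$. Also
$T(z)=z\big(1-\exp(-\sum s_j\e^{-j}z^j)\big)$, so the standard formula relating
translations to $\kappa$ classes \cite{MZ} reads
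\[
\sum_{r\ge0}\frac1{r!}\,\rho_*\prod_{i=1}^rT(\psi_{n+i})
=\exp\Big(\sum_js_j\e^{-j}\kappa_j\Big).
\]
The remaining power of $\e$ in $\e^{-1}\sigma(\F^1_p)$ is $\e^{2g-1+n}$, which is
the one in $K^\e_{g,n+1}$.
\end{proof}

\begin{proposition}\label{thetaP}
In every tautological algebra,
\[
\partial_{vz^q}\F^\e_p=\cP_{p,q}(v;w^\e)\qquad\text{and}\qquad
\partial_{vz^q}\F^\Theta_p=\cP_{p,q}(v;w^\Theta).
\]
\end{proposition}

\begin{proof}
Lemma~\ref{shift} and the chain rule give
\[
\partial_{vz^q}\F^\e_p=\sigma(\partial_{vz^q}\F^1_p),\qquad
\partial_x^dw^\e=\e^d\,\sigma(\partial_x^dw^1).
\]
Apply $\sigma$ to Proposition~\ref{univ}. The term $(h,\bd)$ of \eqref{P}
acquires the factor $\e^{2h-|\bd|}=1$. This proves the first equation.

The series $w^\e$ vanishes at $\hbar=t=0$, and in each term of \eqref{P} at most
$2h$ of the factors are differentiated. So the coefficient of any monomial in
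$\hbar$ and $t$ in the first equation is a finite sum. By Theorem~\ref{KN}, each
summand is a polynomial in $\e$. That theorem applies because the output point
is always present. Setting $\e=0$ gives the second equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Set $t_m=0$ for $m>0$. Property (iii) gives
$\pi_*\Theta_{g,r+1}=(2g-2+r)\Theta_{g,r}$. Using this $d+1$ times, together
with (c) and the vanishing of $\Theta$ in genus zero, we find
\[
\partial_x^dw^\Theta=\sum_{g\ge1,\,n\ge0}\frac{\hbar^g}{n!}\,
\frac{(\chi+d)!}{(\chi-1)!}\;\Theta_{g,n+1}[t_0,\dots,t_0],
\qquad\chi=2g-1+n .
\]
Substitute this in the second equation of Proposition~\ref{thetaP} with
$p=q=0$.

Now fix $(g,n)$ and take the algebra of Example~\ref{free} with $G=g$ and
$S=\{b,1,\dots,n\}$. Put $v=e_b$ and $t_0=\sum_{j=1}^ny_je_j$. The coefficient of
$\hbar^gy_1\cdots y_n$ on the left is $\Theta_{g,n+2}$. On the right, a
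contribution to this coefficient is a choice of $h$, $k$ and $\bd$, together with
a genus $g_i\ge1$ and a set $I_i$ for each factor $\partial_x^{d_i}w^\Theta$.
These contributions are the terms of \eqref{star}. Stars with some $g_i=0$ are
missing, but they contribute zero to \eqref{star}.
\end{proof}

\begin{corollary}\label{support}
Let $\mathcal U_{g,n}\subset\M_{g,n}$ be the open set of curves without a
separating node. For $n\ge2$, the class $\Theta_{g,n}$ vanishes on
$\mathcal U_{g,n}$. For all $n\ge0$ and $m\ge1$, the class $\kappa_m\Theta_{g,n}$
vanishes on $\mathcal U_{g,n}$.
\end{corollary}

\begin{proof}
Every term of \eqref{star} has $k\ge1$, since $k=0$ would force $2h=|\bd|=0$.
This gives the first statement.

For the second, multiply \eqref{star} by $\psi_a^m$, then forget $b$, and then
forget $a$. By (iii), the left side becomes $(2g-1+n)\kappa_m\Theta_{g,n}$. On
the right, the terms with centre $\M_{0,3}$ are killed by $\psi_a$. Every other
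non-zero term has all $g_i\ge1$, and has $h\ge1$ or $k\ge2$. It is therefore
supported on curves with a node separating two subcurves of positive genus. Such
a node survives when points are forgotten.
\end{proof}

\section{Cohomological field theories}\label{sec:cohft}

Let $\Omega$ be a CohFT with flat unit over $\Lambda$. Define operations on its
state space by
\[
\eta\big(v_0,\gamma[v_1,\dots,v_n]\big)
=\int_{\M_{g,n+1}}\gamma\cdot\Omega_{g,n+1}(v_0,\dots,v_n).
\]
The symmetry axiom, the axiom for separating nodes and the unit axiom give
(a), (b) and (c), by the projection formula. Moreover
\begin{equation}\label{FZ}
\hbar\,\partial_{uz^p}\log Z_\Omega=\eta(u,\F^1_p),\qquad
\hbar\,\partial_{uz^p}\log Z^\Theta_\Omega=\eta(u,\F^\Theta_p)
\qquad(u\in H).
\end{equation}
By Proposition~\ref{univ}, the $\cP_{p,q}$ are the differential polynomials that
express the second derivatives of $\log Z_\Omega$ in terms of $w^1$. They are
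therefore the two-point functions of \cite{DZ,BPS}.

\begin{definition}\label{tau}
The \emph{Dubrovin--Zhang hierarchy} of $\Omega$ is the system
\begin{equation}\label{flows}
\partial_{vz^q}w=\partial_x\cP_{0,q}(v;w),\qquad v\in H,\ q\ge0 .
\end{equation}
Given a series $Z$, define $w$ by $\eta(u,w)=\hbar\,\partial_u\partial_x\log Z$.
We call $Z$ a \emph{tau function} of the hierarchy if
\[
\hbar\,\partial_{uz^p}\partial_{vz^q}\log Z=\eta\big(u,\cP_{p,q}(v;w)\big)
\qquad\text{for all }u,v,p,q .
\]
In that case $w$ solves \eqref{flows}. The \emph{initial condition} is the
restriction of $w$ to $t=x\un$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{cohft}]
By \eqref{FZ} and Proposition~\ref{thetaP}, $Z^\Theta_\Omega$ is a tau function,
with solution $w^\Theta$.

The string equation for $Z_\Omega$, differentiated once, reads
\[
w^1=t_0+\sum_{q\ge0}\partial_{t_{q+1}z^q}\F^1_0 .
\]
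Apply $\sigma$, use the first equation of Proposition~\ref{thetaP}, and restrict
to $t=x\un$. The coefficient of $z^{q+1}$ in $T$ is zero for $q=0$ and
$-(2q+1)!!(-\e)^{-q}$ for $q\ge1$. Hence $w^\e|_{t=x\un}$ solves \eqref{init}. By
Theorem~\ref{KN} it has no negative power of $\e$, and its value at $\e=0$ is
$w^\Theta|_{t=x\un}$.

It remains to show that \eqref{init} makes sense for any $w$ vanishing at
$x=\hbar=0$, and that it has only one such solution. For dimension reasons,
$\psi_b^qP_{h,\bd}=0$ when $q>h+k-1$. So only finitely many $q$ contribute to
each monomial in $x$ and $\hbar$. The same bound shows that, modulo $\hbar$, the
equation has the form $w+O(w^2)=\e x\un$, with no derivatives. This determines
$w|_{\hbar=0}$. For $g\ge1$, the coefficient of $\hbar^g$ in \eqref{init} has the
form
\[
(\mathrm{Id}+O(x))\,[\hbar^g]w=\text{an expression in the }[\hbar^{j}]w
\text{ with }j<g,
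\]
which determines $[\hbar^g]w$.
\end{proof}

\begin{remark}
The initial condition and the flows \eqref{flows} determine $w^\Theta$, and hence
all second derivatives of $\log Z^\Theta_\Omega$. The invariants with fewer than
two points follow as well. By (iii), adding a point with insertion $\un$
multiplies an invariant on $\M_{g,n}$ by $2g-2+n\neq0$.
\end{remark}

\begin{example}
Let $Y$ be a smooth projective variety, $\Lambda$ its Novikov ring, and
$H=H^{\mathrm{even}}(Y,\Lambda)$. The Gromov--Witten classes of $Y$ make $H$ a
tautological algebra. Indeed, an odd class inserted at a separating node gives
classes of odd degree on both factors, and these pair to zero with tautological
classes. The axiom for non-separating nodes was not used above. So
Theorem~\ref{cohft} applies to the invariants of $Y$ defined in \cite{Nor}, with
no assumption on the quantum cohomology of $Y$.
\end{example}

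\section{Virasoro constraints}\label{sec:vir}

Suppose that $\Omega$ is homogeneous. In Givental's formalism \cite{Giv}, its
ancestor Virasoro operators are the quantisations of $z^{-1}\varphi(X)$, for
polynomials $\varphi$. Up to sign conventions, $U$ is quantum multiplication by
the Euler field and $M-\frac12$ is the grading operator. When $\varphi(U)=0$, the
quantisation has no term quadratic in $t$, so it has the form required in
Theorem~\ref{vir}.

The theorem thus says that the constraints attached to the vector fields
$\varphi(y)\partial_y$ with $\varphi(U)=0$ survive the coupling to $\Theta$, with
the dilaton shift moved from $t_1$ to $t_0$. For $\Omega=1$ we have $U=0$, and
these are the constraints $L_m$, $m\ge0$, of the Br\'ezin--Gross--Witten tau
function. Homogeneity plays no role in the proof.

\begin{lemma}\label{ode}
There are $\alpha,\beta\in H[z,\e]$ and $\beta_0\in\e H[\e]$ such that
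\[
\ell(f\un)=\alpha+\beta f+\beta_0\,f/z,\qquad
(\alpha+\beta)|_{\e=0}=\ell(\un).
\]
\end{lemma}

\begin{proof}
Comparing coefficients gives $2z^2f'=z-(z+\e)f$. So for $A,B\in H[z,\e]$,
\[
X(A+Bf)=\Big(XA+\frac z2B\Big)+\Big(XB-\frac{z+\e}2B\Big)f .
\]
Start from $(A,B)=(0,\un)$. Each application of $X$ keeps $A$ divisible by $z$,
and replaces $A+B$ by $X(A+B)$ modulo $\e$. Hence
\[
\varphi(X)(f\un)=z\alpha+(z\beta+\beta_0)f,
\]
where $\beta_0$ is independent of $z$ and
$z\alpha+z\beta+\beta_0\equiv\varphi(X)\un$ modulo $\e$. The constant term of
$\varphi(X)\un$ is $\varphi(U)\un=0$, so $\e$ divides $\beta_0$. Now divide by
$z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vir}]
Let $Z^\e$ be the series \eqref{Z} with $K^\e$ in place of $\Theta$. By
Theorem~\ref{KN}, the coefficients of $\log Z^\e$ are polynomials in $\e$, and
$Z^0=Z^\Theta_\Omega$. By Lemma~\ref{shift}, the first derivatives of $\log Z^\e$
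are $\e$ times the images under $\sigma$ of the first derivatives of
$\log Z_\Omega$. Also $\sigma(t-z\un)=\e(t-f\un)$. Applying $\sigma$ to the
hypothesis therefore shows that
\begin{equation}\label{vireps}
\frac{(\partial_{\ell(t)}+\hbar\Delta)Z^\e}{Z^\e}
-\partial_{\ell(f\un)}\log Z^\e
\end{equation}
is independent of $t$. We may set $\e=0$ in the first term. It is enough to show
that, apart from terms independent of $t$, the series
$\partial_{\ell(f\un)}\log Z^\e$ is polynomial in $\e$ and equals
$\partial_{\ell(\un)}\log Z^\Theta_\Omega$ at $\e=0$.

A term of degree $n\ge1$ in $t$ is an integral over $\M_{g,n+1}$, in which
$\ell(f\un)$ is inserted at the last point with $z=\psi_{n+1}$. Put
\[
N^\e=K^\e_{g,n+1}\cdot\frac{f(z)}z\Big|_{z=\psi_{n+1}} .
\]
We have $\kappa_j=\pi^*\kappa_j+\psi_{n+1}^j$ and
$f/z=\e^{-1}\exp(-\sum s_j\e^{-j}z^j)$. So $N^\e=\pi^*K^\e_{g,n}$, except that
$N^\e=1$ when $(g,n)=(0,2)$. In both cases Theorem~\ref{KN} and (iii) show that
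$N^\e$ is polynomial in $\e$, with $\psi_{n+1}N^0=\Theta_{g,n+1}$.
Lemma~\ref{ode} now gives, at $z=\psi_{n+1}$,
\[
K^\e_{g,n+1}\,\ell(f\un)
=K^\e_{g,n+1}\,\alpha+\psi_{n+1}N^\e\beta+N^\e\beta_0 .
\]
The right side is polynomial in $\e$. Its value at $\e=0$ is
$\Theta_{g,n+1}(\alpha+\beta)|_{\e=0}=\Theta_{g,n+1}\,\ell(\un)$, as required.
\end{proof}

\appendix

\section{Calculations}\label{sec:calc}

We write out the first cases and compare them with the values
\[
\int_{\M_{1,n}}\Theta_{1,n}=\frac{(n-1)!}8,\qquad
\int_{\M_{2,1}}\Theta_{2,1}\psi_1=\frac3{128},\qquad
\int_{\M_2}\Theta_2\lambda_1=\frac1{128}
\]
obtained in \cite{Nor} by other means. Let $D$ be the boundary divisor with a
rational component whose only special points are $a$, $b$ and the node. The
recursion \eqref{rec} gives
\[
P_{0,(0,\dots,0)}=1,\qquad
P_{1,(2)}=\psi_1^2-\psi_1D\in RH^2(\M_{1,3}).
\]

\medskip\noindent$\mathbf{g=1}$. Only stars with $h=0$ and $k=1$ contribute, and
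\eqref{star} reads
\[
\Theta_{1,n+2}=(n+1)\,\phi_*(1\otimes\Theta_{1,n+1}).
\]
Both sides are top degree classes with integral $(n+1)!/8$.

\medskip\noindent$\mathbf{g=2}$. For $n=0$ the possible centres are $\M_{0,3}$,
$\M_{0,4}$ and $\M_{1,3}$, and \eqref{star} reads
\[
\Theta_{2,2}=3\,\phi_*(1\otimes\Theta_{2,1})
+\tfrac12\,\phi_*(1\otimes\Theta_{1,1}\otimes\Theta_{1,1})
+6\,\phi_*(P_{1,(2)}\otimes\Theta_{1,1}).
\]
The integrals of $P_{1,(2)}$ against $\psi_a$, $D$ and $\lambda_1$ are
$\frac1{12}$, $\frac1{12}$ and $0$. Pairing the identity with these three
divisor classes gives
\begin{align*}
\psi_a:&\qquad \tfrac9{128}=0+\tfrac12\cdot\tfrac1{64}
+6\cdot\tfrac1{12}\cdot\tfrac18,\\
D:&\qquad 0=-3\cdot\tfrac3{128}+\tfrac12\cdot\tfrac1{64}
+6\cdot\tfrac1{12}\cdot\tfrac18,\\
\lambda_1:&\qquad \tfrac6{128}=3\cdot\tfrac2{128}+0+0 .
\end{align*}
The first line is the lowest order case of the KdV relation
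$\cP_{1,0}=\frac12w^2+\frac\hbar{12}w_{xx}$.

\medskip\noindent\textbf{The initial condition.} For $\Omega=1$, equation
\eqref{init} begins
\[
w-\frac3\e\Big(\frac{w^2}2+\frac{\hbar w_{xx}}{12}\Big)
+\frac{15}{\e^2}\Big(\frac{w^3}6+\frac{\hbar ww_{xx}}{12}
+\frac{\hbar w_x^2}{24}+O(\hbar^2)\Big)-\dots=\e x .
\]
Modulo $\hbar$ it is $1-(1+2w/\e)^{-1/2}=x$, so
$w=\frac\e2\big((1-x)^{-2}-1\big)+O(\hbar)$. At $x=\hbar=0$ we get $w_x=\e$ and
$w_{xx}=3\e$. The coefficient of $\hbar$ in $w|_{x=0}$ is therefore
$\frac9{12}-\frac{15}{24}=\frac18$. This agrees with the
Br\'ezin--Gross--Witten initial condition $\hbar/(8(1-x)^2)$.

\end{document}
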